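\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widehat{\mathcal{H}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cor}{\operatorname{Cor}}

\title{Torsors of tori as morphisms to the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duncan and Singh that describes
the torsors of a retract rational torus by Brauer classes, in both its
absolute and relative forms.
We identify torsors with morphisms of Mackey functors from the first
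cohomology of the character lattice to the Brauer group, after which the
theorem is the left exactness of $\Hom$.
The proof uses only basic Galois cohomology and unique factorization.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $T$ be a torus over a field $k$, split by a finite Galois extension
$K/k$ with group $G$, and let $M$ be its character lattice.
We are interested in expressing the group $H^1(k,T)$ of $T$-torsors as
the kernel of a map between products of Brauer groups.

Blunk~\cite{Blunk} found such an expression for the tori of del Pezzo
surfaces of degree $6$.
By work of Duncan~\cite{Duncan} and of Ballard, Duncan, Lamarche and
McFaddin~\cite{BDLM}, Brauer classes distinguish $T$-torsors over all
extensions of $k$ exactly when $T$ is retract rational.
Duncan and Singh~\cite{DS} then determined which classes occur, and
Singh~\cite{Singh} has applied their result to generalized del Pezzo
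varieties.

To state it, write $\cH^i(L)$ for the Mackey functor $H\mapsto H^i(H,L)$
on subgroups of $G$, and $\tH^0(L)$ for $H\mapsto\widehat H^0(H,L)$.
Given finite $G$-sets $X$ and $Y$, let $F_1,\dots,F_r$ and
$L_1,\dots,L_s$ be the subfields of $K$ attached to their respective
orbits.
The main theorem of \cite{DS} (Theorems~1.4 and~6.1 there) is the
following.

\begin{theorem}[Duncan, Singh] \label{thm:description}
Assume that $T$ is retract rational.
\begin{enumerate}
\item Every exact sequence of Mackey functors
\[
\cH^0(\Z[Y]) \xrightarrow{\psi} \cH^0(\Z[X])
\xrightarrow{\epsilon} \cH^1(M) \to 0
\]
induces an exact sequence
\[
0 \to H^1(k,T) \to \prod_{i=1}^r \Br(F_i)
\xrightarrow{\psi^\ast} \prod_{j=1}^s \Br(L_j).
\]
\item Every exact sequence of Mackey functors
\[
\tH^0(\Z[Y]) \xrightarrow{\psi} \tH^0(\Z[X])
\xrightarrow{\epsilon} \cH^1(M) \to 0
\]
induces an exact sequence
\[
0 \to H^1(k,T) \to \prod_{i=1}^r \Br(K/F_i)
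\xrightarrow{\psi^\ast} \prod_{j=1}^s \Br(K/L_j).
\]
\end{enumerate}
\end{theorem}

In both cases $\psi$ comes from a $G$-homomorphism $\Z[Y]\to\Z[X]$, and
$\psi^\ast$ is the induced map on $H^2$ of the dual tori.
Duncan and Singh also show that a description of this kind is always
available \cite[Theorems~1.3 and~4.1]{DS}:

\begin{theorem}[Duncan, Singh] \label{thm:existence}
If $T$ is retract rational, then there are finite $G$-sets $X,Y$ and a
$G$-homomorphism $\psi:\Z[Y]\to\Z[X]$ such that
$H^1(k,T)\cong\ker\psi^\ast$ for both absolute and relative Brauer
groups.
\end{theorem}

We deduce these theorems from a formula in which no presentation
appears.
Let $\Omega$ be either $K$ or a separable closure $k^s\supseteq K$, and
let $\cB$ be the Mackey functor $H\mapsto\Br(\Omega/K^H)$.

\begin{theorem} \label{thm:duality}
If $T$ is retract rational, then the cup product gives an isomorphism
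\[
H^1(k,T) \cong \Hom\bigl(\cH^1(M),\cB\bigr).
\]
\end{theorem}

Theorem~\ref{thm:description} is what one gets by applying
$\Hom(-,\cB)$ to the given sequence.

The proof in \cite{DS} first constructs one description, using Saltman's
criterion and a comparison of flasque and coflasque resolutions.
To reach any other, it extends both presentations to projective
resolutions and carries a homotopy equivalence over to Brauer groups by
Yoshida's theorem or a stable analogue of it.
We keep the starting point of that proof, namely a sequence
$0\to M\to I\to P\to 0$ and its two long exact sequences.
We do not need flasque resolutions, projectivity, chain homotopies,
stable categories or Yoshida's equivalence.

The ideas behind our lemmas are known, although we prove them in full.
Lemma~\ref{lem:units} is a form of one direction of Saltman's criterion
\cite[Theorem~3.14]{Saltman} (see also \cite[\S7]{CTS}), and the use of
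units modulo constants goes back to Swan~\cite{Swan} and
Voskresenski\u{\i}.
Lemmas~\ref{lem:generator} and~\ref{lem:yoneda} are elementary cases of
the Yoneda lemma for cohomological Mackey functors
(see \cite{Yoshida} and \cite[\S16]{TW}).
Brauer invariants of torsors are studied in \cite[Theorem~2.4]{BM} and
\cite{BDLM}, and the injectivity in Theorem~\ref{thm:duality} is
essentially contained in the latter.
What we add is the formula of Theorem~\ref{thm:duality}, which we have
not seen stated elsewhere, and the resulting proof.

\smallskip

Sections~\ref{sec:tori} and~\ref{sec:mackey} contain the lemmas on tori
and on Mackey functors.
Theorem~\ref{thm:duality} is proved in Section~\ref{sec:duality}, and
Theorems~\ref{thm:description} and~\ref{thm:existence} in
Section~\ref{sec:description}.
As an illustration, Section~\ref{sec:example} recovers Blunk's
relations.

\section{Tori and invertible lattices}
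\label{sec:tori}

\subsection{Galois cohomology}

Our reference for Shapiro's Lemma, Hilbert's Theorem~90 and cup products
is \cite{NSW}.
Put $\Gamma=\Gal(\Omega/k)$.
For $H\le G$, let $\Gamma_H$ be its preimage in $\Gamma$, so that
\[
\cB(H)=H^2(\Gamma_H,\Omega^\times).
\]
This is $\Br(K^H)$ if $\Omega=k^s$, and $\Br(K/K^H)$ if $\Omega=K$.

For a $G$-lattice $L$, let $D(L)=\Hom_\Z(L,\Omega^\times)$ be the
$\Gamma$-module of $\Omega$-points of the torus dual to $L$.
The functor $D$ is exact on lattices.
Since $H^1(K,T)=0$, inflation and restriction give
$H^1(\Gamma,D(M))=H^1(k,T)$ for both choices of $\Omega$.

Let $e\in\Z[G/H]$ denote the trivial coset.
The module $D(\Z[G/H])$ is coinduced from the $\Gamma_H$-module
$\Omega^\times$.
By Shapiro's Lemma, restriction to $\Gamma_H$ followed by evaluation at
$e$ is an isomorphism
\begin{equation} \label{eq:shapiro}
H^i\bigl(\Gamma,D(\Z[G/H])\bigr) \cong H^i(\Gamma_H,\Omega^\times).
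\end{equation}
In particular, $H^2(\Gamma,D(\Z[X]))=\prod_i\Br(\Omega/F_i)$.

A lattice is called \emph{invertible} when it is a direct summand of
$\Z[X]$ for some finite $G$-set $X$.
For invertible $I$ we have
\begin{equation} \label{eq:vanishing}
H^1(\Gamma,D(I))=0
\quad\text{and}\quad
H^1(H,I)=0 \text{ for all } H\le G.
\end{equation}
Indeed, we may assume $I=\Z[X]$, and then Shapiro's Lemma reduces the
first claim to Hilbert's Theorem~90 and the second to $\Hom(J,\Z)=0$ for
finite groups $J$.

\subsection{Retract rationality}

By definition, $T$ is \emph{retract rational} if its identity map is a
composition of rational maps
$s:T\dashrightarrow\mathbb{A}^n_k$ and
$f:\mathbb{A}^n_k\dashrightarrow T$.
This hypothesis enters only through the next lemma.

\begin{lemma} \label{lem:units}
If $T$ is retract rational, then there is an exact sequence of
$G$-lattices
\begin{equation} \label{eq:lattices}
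0\to M\to I\xrightarrow{\pi} P\to 0
\end{equation}
with $I$ invertible and $P$ a permutation lattice.
\end{lemma}

\begin{proof}
Choose a nonempty open $U\subseteq T$ such that $s$ is defined on $U$
and maps it into the domain of $f$.
With $V=f^{-1}(U)$, we get $k$-morphisms $U\to V\to U$ whose composition
is the identity.

Consider the contravariant functor
$\Lambda(W)=\mathcal{O}(W_K)^\times/K^\times$ with values in
$G$-modules.
We have $\Lambda(T)=M$ and $\Lambda(\mathbb{A}^n_k)=0$.
The coordinate rings of $T_K$ and $\mathbb{A}^n_K$ are unique
factorization domains, so taking divisors gives
\[
0\to M\to\Lambda(U)\to P\to 0
\quad\text{and}\quad
\Lambda(V)\cong P'.
\]
Here $P$ (resp.\ $P'$) is free on the finite $G$-set of prime divisors
of $T_K$ disjoint from $U_K$ (resp.\ of $\mathbb{A}^n_K$ disjoint from
$V_K$).
As $U$ is a retract of $V$, the module $I=\Lambda(U)$ is a direct
summand of $P'$.
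\end{proof}

\section{Mackey functors}
\label{sec:mackey}

A Mackey functor $\cN$ consists of abelian groups $\cN(H)$ for $H\le G$,
together with restriction, corestriction and conjugation maps.
In our examples these are the usual maps of group cohomology, and we will
not need the axioms they satisfy.
A morphism is a family of homomorphisms commuting with the three
operations, and exactness is tested at each subgroup.

If $\cN''\to\cN'\to\cN\to0$ is exact, then a morphism $\cN\to\cB$ is the
same thing as a morphism $\cN'\to\cB$ vanishing on the image of $\cN''$.
In other words, $\Hom(-,\cB)$ is left exact.

\begin{lemma} \label{lem:generator}
A morphism out of $\cH^0(\Z[G/H])$, or out of its quotient
$\tH^0(\Z[G/H])$, is determined by its value on $e\in\Z[G/H]^H$.
\end{lemma}

\begin{proof}
For $J\le G$, the group $\Z[G/H]^J$ is spanned by the sums of the
$J$-orbits in $G/H$.
The sum of the orbit of $gH$ is obtained from $e$ by conjugating by $g$,
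restricting to $J\cap gHg^{-1}$, and corestricting to $J$.
\end{proof}

This shows why the morphisms $\psi$ in Theorem~\ref{thm:description}
come from $G$-homomorphisms.
On an orbit $G/H$ of $Y$, choose $x\in\Z[X]^H$ representing $\psi(e)$
and send $gH$ to $gx$.
The induced morphism agrees with $\psi$ on $e$, hence everywhere.

Now let $L$ be a $G$-lattice and $a\in H^2(\Gamma,D(L))$.
The evaluation pairing $D(L)\times L\to\Omega^\times$ gives
homomorphisms
\[
L^H\to\cB(H),\qquad x\mapsto a|_{\Gamma_H}\cup x .
\]
They commute with restriction and conjugation, and also with
corestriction by the projection formula
$\Cor(\Res(b)\cup x)=b\cup\Cor(x)$.
So we have a homomorphism, natural in $L$,
\[
\theta_L: H^2(\Gamma,D(L))\to\Hom\bigl(\cH^0(L),\cB\bigr).
\]

\begin{lemma} \label{lem:yoneda}
If $L$ is invertible, then $\theta_L$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\theta_{L\oplus L'}=\theta_L\oplus\theta_{L'}$, we may assume
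$L=\Z[G/H]$.
The composition
\[
H^2(\Gamma,D(L))\xrightarrow{\ \theta_L\ }\Hom\bigl(\cH^0(L),\cB\bigr)
\xrightarrow{\ \varphi\mapsto\varphi(e)\ }\cB(H)
\]
is the isomorphism \eqref{eq:shapiro}, and the second map is injective
by Lemma~\ref{lem:generator}.
Hence both maps are bijective.
\end{proof}

\section{Proof of the Duality Theorem}
\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By \eqref{eq:vanishing}, the cohomology of \eqref{eq:lattices} gives an
exact sequence of Mackey functors
\begin{equation} \label{eq:presentation}
\cH^0(I)\xrightarrow{\pi}\cH^0(P)\xrightarrow{\delta}\cH^1(M)\to0 .
\end{equation}
Consider the diagram
\[
\xymatrix@C=1.5em{
0 \ar[r] & H^1(k,T) \ar[r]^-{\partial} \ar@{-->}[d] &
H^2(\Gamma,D(P)) \ar[r] \ar[d]^{\theta_P} &
H^2(\Gamma,D(I)) \ar[d]^{\theta_I} \\
0 \ar[r] & \Hom(\cH^1(M),\cB) \ar[r] &
\Hom(\cH^0(P),\cB) \ar[r] & \Hom(\cH^0(I),\cB).
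}
\]
The top row is the cohomology sequence of
$0\to D(P)\to D(I)\to D(M)\to0$, and is exact by \eqref{eq:vanishing}.
The bottom row is $\Hom(-,\cB)$ applied to \eqref{eq:presentation}, so
it is exact too.
The right square commutes by naturality, and $\theta_P,\theta_I$ are
isomorphisms by Lemma~\ref{lem:yoneda}.
They therefore induce the dashed isomorphism of kernels.

It remains to identify this isomorphism with the cup product, although
Theorems~\ref{thm:description} and~\ref{thm:existence} do not depend on
this.
Let $t\in H^1(\Gamma,D(M))$ and $x\in P^H$, and work over $\Gamma_H$.
By construction, the morphism attached to $t$ sends $\delta x$ to
$\partial t\cup x$.
Lift a cocycle for $t$ to a cochain $\tilde t$ with values in $D(I)$,
and lift $x$ to $\tilde x\in I$.
The identity
$d(\tilde t\cup\tilde x)=d\tilde t\cup\tilde x-\tilde t\cup d\tilde x$
shows that $\partial t\cup x=t\cup\delta x$, where $\delta x$ is
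inflated to $\Gamma_H$.
Since $\delta$ is surjective, the morphism is $m\mapsto t\cup m$.
\end{proof}

\section{Proofs of the Description and Existence Theorems}
\label{sec:description}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
Applying $\Hom(-,\cB)$ to the sequence in (1) gives an exact sequence
\begin{equation} \label{eq:hom}
0\to\Hom(\cH^1(M),\cB)\to\Hom(\cH^0(\Z[X]),\cB)
\to\Hom(\cH^0(\Z[Y]),\cB).
\end{equation}
By Theorem~\ref{thm:duality} and Lemma~\ref{lem:yoneda}, it reads
\begin{equation} \label{eq:result}
0\to H^1(k,T)\to\prod_{i=1}^r\Br(\Omega/F_i)
\to\prod_{j=1}^s\Br(\Omega/L_j),
\end{equation}
and the last map is $\psi^\ast$ because $\theta$ is natural.
Taking $\Omega=k^s$ proves (1).

For (2), take $\Omega=K$.
Then $\cB(1)=\Br(K/K)=0$, so every morphism $\cH^0(L)\to\cB$ kills the
corestrictions from the trivial subgroup, which are the norms.
Thus $\Hom(\tH^0(L),\cB)=\Hom(\cH^0(L),\cB)$, naturally in $L$.
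Applying $\Hom(-,\cB)$ to the sequence in (2) therefore gives
\eqref{eq:hom} again, and hence \eqref{eq:result}.
\end{proof}

The proof also makes the injection in \eqref{eq:result} explicit.
If $e_i$ is the base point of the $i$th orbit of $X$, then the $i$th
Brauer class of a torsor $t$ is $t_{F_i}\cup\epsilon(e_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
In \eqref{eq:lattices}, write $P=\Z[X]$, choose a split surjection
$\rho:\Z[Y]\to I$, and put $\psi=\pi\rho$.
Since $\rho$ is split, it is surjective on $H$-invariants for every $H$.
So \eqref{eq:presentation} yields a sequence as in
Theorem~\ref{thm:description}(1), and \eqref{eq:result} is exact for
both choices of $\Omega$.
\end{proof}

\section{Example: del Pezzo surfaces of degree 6}
\label{sec:example}

Theorem~\ref{thm:duality} says that a torsor is a choice of one Brauer
class for each generator of $\cH^1(M)$, subject to the relations among
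those generators.
We illustrate this in Blunk's case, using a variant of the lattice
sequence in \cite{Blunk} and \cite[\S2]{Singh}.

Let $G=S_2\times S_3$ act through its factors on sets $X_2$ and $X_3$ of
sizes $2$ and $3$, with corresponding fields $F_2$ and $F_3$.
The character lattice $M\subset\Z[X_2\times X_3]$ consists of the
$2\times3$ integer matrices whose row and column sums vanish.
Put $X=X_2\sqcup X_3$ and $Y=(X_2\times X_3)\sqcup\{\ast\}$, and define
$\psi:\Z[Y]\to\Z[X]$ by
\[
\psi(u,v)=u+v,\qquad \psi(\ast)=\sum_{x\in X}x .
\]
The elements $u+v$ span the vectors whose coefficient sums over $X_2$
and $X_3$ agree, while for $\psi(\ast)$ these sums differ by $1$.
Hence $\psi$ is surjective with kernel $M$, and it presents $\cH^1(M)$
as in \eqref{eq:presentation}.
It follows that $H^1(k,T)$ is the group of pairs
$(B,Q)\in\Br(F_2)\times\Br(F_3)$ with
\[
\Res_{F_2F_3/F_2}B+\Res_{F_2F_3/F_3}Q=0,
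\qquad
\Cor_{F_2/k}B+\Cor_{F_3/k}Q=0 .
\]
Corestricting the first relation to $k$ gives $3\Cor B+2\Cor Q=0$, so
both corestrictions vanish.
Corestricting it to $F_2$ and to $F_3$ then gives $3B=0$ and $2Q=0$, so
both restrictions vanish as well.
The two relations are thus equivalent to the vanishing of all four
terms, which is Blunk's condition.

\end{document}
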